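\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ro}{\mathbb R}
\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\cc}[1]{\mathbb C^{#1}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Exact propagation of Gabor singularities]{Exact propagation of Gabor singularities for Schr\"odinger equations with complex Hamiltonians of order two}
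\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger equations whose Hamiltonian is the Weyl quantization of a complex-valued, time-dependent Shubin symbol of order two. We show that the Cauchy problem is well posed if and only if the damping, that is, the integral of the real part of the symbol along the Hamilton flow of its imaginary part, has a logarithmic lower bound. In every well posed case we express the Gabor wave front set of the solution exactly in terms of the flow, the damping and the short-time Fourier transform of the initial datum. The singular space inclusion for quadratic Hamiltonians is thus replaced by an identity that needs no quadratic structure, homogeneity or sign condition.
\end{abstract}

\keywords{Schr\"odinger equation, propagation of singularities, Gabor wave front set, singular space, well-posedness. MSC 2020 codes: 35A18, 35A21, 35Q40, 35S10}

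\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{cp}
\left\{
\begin{array}{rl}
\partial_t u+a^w(t,x,D)u&=0,\qquad 0\le t\le T,\quad x\in\rr d,\\
u(0)&=u_0\in\cS'(\rr d),
\end{array}\right.
\end{equation}
for a complex-valued Weyl symbol $a$ of order two on the phase space $T^*\rr d$. Our aim is to compute the Gabor wave front set $WF(u(t))$. This set, due to H\"ormander \cite{Ho91}, consists of the phase space directions in which the short-time Fourier transform of $u(t)$ is not rapidly decreasing.

Suppose first that $a=q$ is a quadratic form with $\re q\ge0$ and Hamilton map $F$. Pravda-Starov, Rodino and Wahlberg \cite[Theorem~6.2]{PRW} proved that
\begin{equation}\label{old}
WF(e^{-tq^w}u_0)\subseteq e^{2t\im F}\big(WF(u_0)\cap S\big),\qquad t>0,
\end{equation}
where
\[
S=\bigcap_{j=0}^{2d-1}\Ker\big[\re F(\im F)^j\big]\cap T^*\rr d
\]
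is the singular space of Hitrik and Pravda-Starov \cite{HPS}. They also observed that \eqref{old} can be strict, even for the heat equation. The inclusion has been extended to time-dependent quadratic forms by Pravda-Starov \cite{PS}, to Gelfand--Shilov singularities by Carypis and Wahlberg \cite{CW}, and to singularities of finite order, with a loss in the order, by Wahlberg \cite{Wa}. For global analytic singularities White \cite{Wh} showed that it is an equality. More recent phase space studies of these semigroups include \cite{GRT,Tr}. All these works concern quadratic symbols, for which the propagator has a Gaussian kernel.

We treat all symbols $a(t,\cdot)$ in the Shubin class $G^2$, and in fact in a somewhat larger class. Let $\chi_t$ be the Hamilton flow of $\im a$, and define the \emph{damping}
\begin{equation}\label{damping}
A_{s,t}(z)=\int_s^t\re a(r,\chi_rz)\,dr,\qquad A_t=A_{0,t}.
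\end{equation}
Theorem \ref{thmwp} says that \eqref{cp} is well posed if and only if, for some $\nu$,
\begin{equation}\label{introM}
A_{s,t}(z)\ge-\nu\,(1+\log\eabs z),\qquad 0\le s\le t\le T,\quad z\in T^*\rr d,
\end{equation}
and that it is well posed in $L^2$ if and only if $A_{s,t}$ is uniformly bounded below for $s\le t$. These conditions allow $\re a$ to be as negative as a power of $|z|$.

Our main result is Theorem \ref{thmmain}. Write $Vu$ for the short-time Fourier transform with the standard Gaussian window, and $\Sigma(f)$ for the cone of directions in which a function $f$ is not rapidly decreasing, so that $WF(u)=\Sigma(Vu)$. Whenever \eqref{cp} is well posed we have
\begin{equation}\label{intromain}
WF(u(t))=\Sigma\big((e^{-A_t}Vu_0)\circ\chi_t^{-1}\big),\qquad u_0\in\cS'(\rr d),\quad 0\le t\le T.
\end{equation}
Thus a singularity survives exactly when it is carried by trajectories along which the damping is at most logarithmic. The theorem is proved in a form that applies to arbitrary subsets of the phase space, and not only to cones.

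It follows that the propagator maps $\cS'$ into $\cS$ if and only if $A_t(z)/\log|z|\to\infty$ as $|z|\to\infty$ (Corollary \ref{corsmooth}). The inclusion \eqref{old} holds for every well posed lower order perturbation of $q$, and in the $L^2$ well posed case it holds for singularities of finite order without loss (Corollary \ref{corhom} and Section \ref{secquad}). For singularities of finite order we prove only this inclusion, not an identity. For analytic homogeneous symbols, a singularity that survives for some positive time survives for all times (Corollary \ref{coran}).

Exact propagation for non-quadratic Hamiltonians is known when the evolution is reversible, see \cite{CRW,CNR1,CNR2}. Non-conic notions of singularity are used in \cite{CNR2,RW2}. Upper bounds for the phase space kernel of the propagator, for symbols with bounded derivatives of order two and higher, go back to Koch and Tataru \cite{KT}. Marzuola, Metcalfe and Tataru \cite{MMT} prove such bounds under the hypothesis that $A_{s,t}$ is bounded below. They also require the gradient of the dissipative term to be uniformly integrable along the flow, which excludes the heat equation. Conditions of the type \eqref{introM} originate with Mizohata \cite{Mi} and Ichinose \cite{Ic}, who found them as necessary conditions on first order perturbations of the free Schr\"odinger equation.

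The proofs rest on a single estimate along one trajectory, Proposition \ref{proplocal}, which holds in \emph{both} directions of time as long as the damping is logarithmic. The forward estimate yields well-posedness through a stopping time argument. The backward estimate yields the necessity of \eqref{introM} and the lower bound for the wave front set in \eqref{intromain}. To obtain the estimate we test the solution against a Gaussian wave packet with Hermite corrections. Such packets are classical \cite{CR,Ha}, and non-selfadjoint versions are developed in \cite{Ar,GS,LST}. We control the corrections by exponential weights with a moving exponent, as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni}; compare also \cite{Ar}. The linear Taylor term of $\re a$, which may be very large, is removed by a complex translation. Its time integral is controlled by an integrated version of Glaeser's inequality \cite{Gl}.

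Section \ref{secprel} contains notation and tools, and Section \ref{secform} the hypotheses. The estimate along a trajectory is proved in Section \ref{secpacket}. Sections \ref{secsol} and \ref{secprop} treat well-posedness and propagation. Section \ref{seceq} discusses particular equations, and Section \ref{seccounter} shows that \eqref{intromain} fails in larger symbol classes.

\section{Preliminaries}\label{secprel}

We write $z=(x,\xi)\in T^*\rr d$, $\eabs z=(1+|z|^2)^{1/2}$ and
\[
\ell(z)=1+\log\eabs z .
\]
The pairing $\langle\cdot,\cdot\rangle$ on $\cc n$ is bilinear, $(\cdot,\cdot)$ is the sesquilinear $L^2$ pairing, and $\|\cdot\|$ is the $L^2$ norm. We set $\J(x,\xi)=(\xi,-x)$ and $\sigma(z,w)=\langle\J z,w\rangle$. The Shubin class $G^m$ is defined by the estimates $|\partial^\gamma a(z)|\le C_\gamma\eabs z^{m-|\gamma|}$. We use the following standard fact about Weyl operators \cite[Section~18.6]{Ho85}: symbols that satisfy $|\partial^\gamma a(z)|\le C_\gamma\eabs z^m$, with fixed $m$ and $C_\gamma$, define an equicontinuous family of operators on $\cS$.

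Let $\fy(x)=\pi^{-d/4}e^{-|x|^2/2}$ and
\[
W(y,\eta)f(x)=e^{i\langle\eta,x-y/2\rangle}f(x-y),\qquad Vu(z)=(u,W(z)\fy).
\]
Then $W(z)^{-1}a^wW(z)=a(z+\cdot)^w$, $|V(W(z)u)(z+w)|=|Vu(w)|$, $|V\fy(w)|=e^{-|w|^2/4}$, and
\begin{equation}\label{parseval}
(u,g)=(2\pi)^{-d}\int Vu(z)\,\overline{Vg(z)}\,dz,\qquad u\in\cS',\quad g\in\cS .
\end{equation}
The norms
\[
\|u\|_k=\sup_z\,\eabs z^k|Vu(z)|,\qquad k\in\ro,
\]
define the topology of $\cS$, and every bounded subset of $\cS'$ is bounded in one of them. The Hilbert space $Q^k$ with norm $\|\eabs\cdot^kVu\|_{L^2}$ has dual $Q^{-k}$, and $\|u\|_k\lesssim\|u\|_{Q^k}$. See \cite[Chapters 11 and 12]{Gr} for these facts.

For a locally bounded function $f$ on $T^*\rr d$, let $\Sigma(f)$ be the set of $z_0\ne0$ that have no open conic neighborhood in which $f(z)=O(\eabs z^{-N})$ for all $N$. By \cite{Ho91,RW1} we have $WF(u)=\Sigma(Vu)$. The set $WF_k(u)$ of \cite{Wa} is defined in the same way with the single exponent $N=k$.

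We need complex translations. Put $Z=(x,D)$. For $\zeta=(\zeta',\zeta'')\in\cc{2d}$ let $E(\zeta)=e^{\langle\zeta,Z\rangle}$, that is,
\[
E(\zeta)f(x)=e^{\langle\zeta',x\rangle-\frac i2\langle\zeta',\zeta''\rangle}f(x-i\zeta'').
\]
These operators act on the span of the functions $x^\gamma e^{\langle c,x\rangle}\fy(x)$, $c\in\cc d$, and $W(z)=E(i\J z)$. Direct computation gives, for polynomials $p$ and $C^1$ curves $\zeta=\zeta(r)$,
\begin{equation}\label{conj}
\begin{aligned}
E(-\zeta)\,p^w\,E(\zeta)&=p(\cdot+i\J\zeta)^w,\\
E(-\zeta)\circ\partial_r\circ E(\zeta)&=\partial_r+\langle\dot\zeta,Z\rangle+\tfrac i2\sigma(\zeta,\dot\zeta).
\end{aligned}
\end{equation}
Note that $\sigma(\zeta,\dot\zeta)$ is real if the curve is real or purely imaginary. For real $B$ the operator $E(B)$ is symmetric, and $E(B)\fy=e^{|B|^2/2}W(B)\fy$.

Finally, let $\cN=\frac12(|x|^2+|D|^2-d)$ be the number operator. Let $\cH_n$ be the span of its eigenfunctions with eigenvalue at most $n$, and $P_n$ the orthogonal projection onto $\cH_n$.

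\begin{lem}\label{lemhermite}
Let $f\in\cH_n$ for some $n$.

{\rm(i)} If $p$ is a monomial of degree $j$, $0\le\tau\le2$ and $X=e^{\tau\cN}p^we^{-\tau\cN}$, then
\[
\|Xf\|\le C_j\|(\cN+1)^{j/2}f\|,\qquad|(Xf,f)|\le C_j\big((\cN+1)^{j/2}f,f\big).
\]

{\rm(ii)} If $B,w\in\rr{2d}$, then $|V(E(B)f)(w)|\le e^{8|B|^2-|w|^2/8}\,\|e^{\cN/2}f\|$.
\end{lem}

\begin{proof}
The operator $p^w$ is a linear combination of products of $j$ creation and annihilation operators. Each product maps the eigenspace with eigenvalue $k$ into the one with eigenvalue $k+m$, for a fixed $m$ with $|m|\le j$, and its norm there is at most $(k+j)^{j/2}$. The conjugation multiplies it by $e^{\tau m}$. This proves (i).

The squared norms of the components of $W(y)\fy$ in the eigenspaces of $\cN$ form a Poisson distribution with mean $|y|^2/2$. Hence
\[
\|e^{-\cN/2}W(y)\fy\|=e^{-(1-e^{-1})|y|^2/4}\le e^{-|y|^2/7}.
\]
Moreover $E(B)W(w)\fy$ equals $e^{\langle B,w\rangle+|B|^2/2}W(w+B)\fy$ up to a factor of modulus one. Now (ii) follows from the symmetry of $E(B)$ and the inequality
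\[
\langle B,w\rangle+\tfrac12|B|^2-\tfrac17|w+B|^2\le8|B|^2-\tfrac18|w|^2.\qedhere
\]
\end{proof}

\section{Problem formulation}\label{secform}

From now on, except in Section \ref{seccounter}, the symbol $a(t,z)$ and all its $z$-derivatives are continuous on $[0,T]\times T^*\rr d$, and
\begin{equation}\label{class}
|\partial_z^\gamma a(t,z)|\le C_\gamma\eabs z^{-\rho_{|\gamma|}},\qquad|\gamma|\ge2,
\end{equation}
for some exponents $0=\rho_2<\rho_3\le\rho_4\le\cdots$ with $\rho_j\to\infty$. The choice $\rho_j=j-2$ gives the class $G^2$.

Write $a=\alpha+i\beta$ with $\alpha,\beta$ real, and let a prime denote the gradient in $z$. The flow defined by $\partial_t\chi_t=\J\beta'(t,\chi_t)$, $\chi_0=\mathrm{id}$, consists of measure preserving diffeomorphisms. By Gronwall's lemma there is $\kappa\ge1$ such that
\begin{equation}\label{bilip}
\kappa^{-1}|y-z|\le|\chi_ty-\chi_tz|\le\kappa|y-z|,\qquad\eabs{\chi_tz}\asymp\eabs z .
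\end{equation}
We define $A_{s,t}$ by \eqref{damping} for $s,t$ in either order, and set
\[
B_{s,t}(z)=\int_s^t\alpha'(r,\chi_rz)\,dr .
\]
For an interval $J=[s,t]$ with $s\le t$ we also write $A_J$ and $B_J$. All intervals are compact subintervals of $[0,T]$.

By a solution on an interval $I$ of
\begin{equation}\label{inhom}
\partial_tu+a^wu=h,\qquad h\in C(I;\cS'),
\end{equation}
we mean a function $u\in C^1(I;\cS')$ that satisfies the equation. By the Banach--Steinhaus theorem, $\sup_I\|u(r)\|_k<\infty$ for some $k\in\ro$. To a solution we associate
\[
\Phi_r(z)=|Vu(r)(\chi_rz)|,\qquad r\in I.
\]
With the Gaussian convolution
\[
\cG f(z)=\int e^{-|y-z|^2/(8\kappa^2)}f(y)\,dy
\]
we have
\begin{equation}\label{Gbound}
\cG\Phi_r(z)\le C_k\eabs z^{-k}\|u(r)\|_k,\qquad k\in\ro.
\end{equation}

\begin{defn}\label{defwp}
The problem \eqref{cp} is \emph{well posed} if there are $k,C\ge0$ such that, for every $s\in[0,T]$ and $f\in\cS$, the homogeneous equation has a solution on $[s,T]$ with $u(s)=f$ and $\|u(t)\|_{-k}\le C\|f\|_k$. It is \emph{$L^2$ well posed} if the solutions can be chosen with $\|u(t)\|\le C\|f\|$.
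\end{defn}

The first requirement is weak: it does not ask for uniqueness and it permits any finite loss. For time-independent $a$ it follows, by the closed graph theorem, from unique solvability in $C^1([0,T];\cS)$ for all data in $\cS$. We will compare the two requirements with the condition
\begin{equation}\label{M}
\exists\,\nu\ge1:\qquad A_J(z)\ge-\nu\,\omega(z)\quad\text{for all $J$ and $z$},
\end{equation}
for the weights $\omega=\ell$ and $\omega=1$.

\section{Wave packets along a trajectory}\label{secpacket}

No sign condition is imposed in this section. Let $0<\delta\le1$ be a small number that depends only on $a$. It will be fixed by the proofs of Lemmas \ref{lemgrad} and \ref{lempacket}. Given an interval $I$ with $|I|\le\delta$, a point $z$ and a number $\Lambda>0$, we consider the hypothesis
\begin{equation}\label{H}
A_J(z)\le\Lambda,\qquad A_J(y)\ge-\Lambda\qquad\text{for all $J\subseteq I$ and $|y-z|^2\le\Lambda/\delta$}.
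\end{equation}
We write $z_r=\chi_rz$ and $b=\max_{J\subseteq I}|B_J(z)|$.

\begin{lem}\label{lemgrad}
If $\delta$ is small enough, then \eqref{H} implies $b^2\le\Lambda/90$ and
\begin{equation}\label{doubling}
A_I(y)\le C(\Lambda+|y-z|^2),\qquad y\in T^*\rr d,
\end{equation}
where $C$ depends only on $a$.
\end{lem}

\begin{proof}
Put $w_r=\chi_ry-\chi_rz$, so that $|w_r|+|\dot w_r|\lesssim|y-z|$. For $J=[s,t]\subseteq I$, integration by parts gives
\[
\int_J\langle\alpha'(r,z_r),w_r\rangle\,dr=\langle B_J(z),w_t\rangle-\int_J\langle B_{s,r}(z),\dot w_r\rangle\,dr .
\]
The Hessian of $\alpha$ is bounded. Taylor's formula therefore yields
\begin{equation}\label{taylorA}
|A_J(y)-A_J(z)-\langle B_J(z),w_t\rangle|\le C_1\delta\,(b|y-z|+|y-z|^2),
\end{equation}
with $C_1$ depending only on $a$. If $b>0$, choose $J$ with $|B_J(z)|=b$, set $R=\sqrt{\Lambda/\delta}$, and choose $y$ with $w_t=-RB_J(z)/(\kappa b)$. Then $|y-z|\le R$ by \eqref{bilip}, so \eqref{H} and \eqref{taylorA} give
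\[
-\Lambda\le\Lambda-Rb/\kappa+C_1\delta Rb+C_1\Lambda .
\]
If $C_1\delta\le1/(2\kappa)$, it follows that $b\le2\kappa(2+C_1)\sqrt{\delta\Lambda}$. This proves the first claim for small $\delta$. The second then follows from \eqref{taylorA} with $J=I$.
\end{proof}

The next lemma provides approximate solutions of the adjoint equation, in either direction of time.

\begin{lem}\label{lempacket}
If $\delta$ is small enough, then for all $K,N\ge0$ there is $C$ with the following property. Suppose that \eqref{H} holds with $\Lambda\le K\ell(z)$, that $|z|\ge C$, and that $t\in I$. Then there is $g\in C^1(I;\cS)$ such that $g(t)=W(z_t)\fy$ and, for $r\in I$ and $w\in T^*\rr d$,
\begin{align}
|Vg(r)(z_r+w)|&\le\exp\big(2+A_{t,r}(z)+\Lambda/10-|w|^2/8\big),\label{g1}\\
|V(\partial_rg-\overline a^wg)(r)(z_r+w)|&\le C\eabs z^{-N}\eabs w^{-N}.\label{g2}
\end{align}
\end{lem}

\begin{proof}
Choose $M\ge3$ with $\rho_M\ge N+2K$, and expand
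\[
\overline a(r,z_r+w)=\overline a(r,z_r)+\langle\overline a'(r,z_r),w\rangle+p(r,w)+R(r,w),
\]
where $p$ is the sum of the Taylor terms of degrees $2,\dots,M-1$. By \eqref{class}, Peetre's inequality and Taylor's formula,
\begin{equation}\label{rem}
|\partial_w^\gamma R(r,w)|\le C_\gamma\eabs z^{-\rho_M}\eabs w^{M+\rho_M}\qquad\text{for all }\gamma .
\end{equation}
Set $B(r)=B_{t,r}(z)$, so that $|B(r)|\le b$, and $\widetilde p(r,w)=p(r,w+i\J B(r))$.

We apply \eqref{conj} to the curve $i\J z_r$, whose derivative is $-i\beta'(r,z_r)$, and then to $B(r)$. This gives
\begin{align*}
W(z_r)^{-1}(\partial_r-\overline a^w)W(z_r)&=\partial_r-\alpha(r,z_r)-\langle\dot B,Z\rangle-p^w-R^w+ic_1(r),\\
E(-B)\big(\partial_r-\langle\dot B,Z\rangle-p^w\big)E(B)&=\partial_r-\widetilde p^{\,w}+ic_2(r),
\end{align*}
with real continuous functions $c_1,c_2$. Let $\theta(r)=-\int_t^r(c_1+c_2)$ and $n=\lceil\ell(z)^2\rceil$. Let $f(r)\in\cH_n$ solve the finite-dimensional linear system
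\[
\partial_rf=P_n\widetilde p^{\,w}f,\qquad f(t)=\fy,
\]
and define
\[
g(r)=e^{A_{t,r}(z)+i\theta(r)}\,W(z_r)E(B(r))f(r).
\]
Then $g(t)=W(z_t)\fy$ and
\begin{equation}\label{residual}
(\partial_r-\overline a^w)g=-e^{A_{t,r}(z)+i\theta}\,W(z_r)\Big(E(B)(1-P_n)\widetilde p^{\,w}f+R^wE(B)f\Big).
\end{equation}

To estimate $f$, let $v\in\cH_n$ and $0\le\tau\le2$, and apply Lemma \ref{lemhermite}\,(i) to $(e^{\tau\cN}\widetilde p^{\,w}e^{-\tau\cN}v,v)$. The quadratic Taylor term of $p$ contributes at most $C_2((\cN+1+b^2)v,v)$ in modulus. Here $C_2\ge1$ depends only on $d$ and on the bounds for the second derivatives of $a$. The other terms contribute at most
\[
C_M\eabs z^{-\rho_3}(n+1+b^2)^{M/2}\|v\|^2,
\]
which is at most $\|v\|^2$ for large $|z|$, since $b^2\le K\ell(z)/90$. We require $\delta\le1/C_2$, a condition independent of $K$ and $N$. Then $\tau(r)=2-C_2|r-t|$ lies in $[1,2]$. For $v(r)=e^{\tau(r)\cN}f(r)$ we obtain, on either side of $t$,
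\begin{align*}
\frac12\frac{d\|v\|^2}{d|r-t|}&\le-C_2(\cN v,v)+C_2\big((\cN+1+b^2)v,v\big)+\|v\|^2\\
&=(C_2+1+C_2b^2)\|v\|^2 .
\end{align*}
Since $v(t)=\fy$, it follows that $\|e^{\cN}f(r)\|\le e^{2+b^2}$. By Lemma \ref{lemhermite}\,(ii),
\begin{equation}\label{EBf}
|V(E(B)f)(w)|\le e^{2+9b^2-|w|^2/8}.
\end{equation}
As $9b^2\le\Lambda/10$, this proves \eqref{g1}.

By \eqref{EBf} the functions $e^{-9b^2}E(B)f$ lie in a fixed bounded subset of $\cS$. By \eqref{rem} the same is true of $\eabs z^{\rho_M}e^{-9b^2}R^wE(B)f$. Furthermore, Lemma \ref{lemhermite}\,(i) gives
\[
\|e^{\cN/2}(1-P_n)\widetilde p^{\,w}f\|\le e^{-n/2}\|e^{\cN}\widetilde p^{\,w}f\|\le Ce^{-n/2}(n+1+b^2)^{M/2}e^{b^2}\le C\eabs z^{-\rho_M}e^{b^2}.
\]
By Lemma \ref{lemhermite}\,(ii), the functions $\eabs z^{\rho_M}e^{-9b^2}E(B)(1-P_n)\widetilde p^{\,w}f$ therefore also lie in a bounded subset of $\cS$. Finally $e^{A_{t,r}(z)+9b^2}\le e^{2\Lambda}\le C\eabs z^{2K}$ by \eqref{H}. Inserting these bounds into \eqref{residual} proves \eqref{g2}.
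\end{proof}

The number $\delta$ is now fixed.

\begin{prop}\label{proplocal}
For all $K,N\ge0$ and $k,m\in\ro$ there is $C$ with the following property. Let $I$ be an interval with $|I|\le\delta$ and endpoints $s,t$, in either order. Let $u$ solve \eqref{inhom} on $I$. If \eqref{H} holds with $\Lambda\le K\ell(z)$, then
\begin{multline}\label{local}
\Phi_t(z)\le2e^{-A_{s,t}(z)+\Lambda/10}\,\cG\Phi_s(z)\\
+C\eabs z^{-N}\sup_I\|u(r)\|_k+Ce^{2\Lambda}\eabs z^{-m}\int_I\|h(r)\|_m\,dr .
\end{multline}
\end{prop}

\begin{proof}
For $z$ in a bounded set the second term alone dominates $\Phi_t(z)$. For large $z$ take $g$ from Lemma \ref{lempacket}, with $N+|k|+2d+1$ in place of $N$. Then
\[
(u(t),g(t))=(u(s),g(s))+\int_s^t\big((u,\partial_rg-\overline a^wg)+(h,g)\big)\,dr,
\]
and the left hand side has modulus $\Phi_t(z)$. We estimate the three terms on the right by \eqref{parseval}, \eqref{g1} and \eqref{g2}. In the first we substitute $z_s+w=\chi_sy$, and use \eqref{bilip} and $(2\pi)^{-d}e^2\le2$. In the other two we use Peetre's inequality.
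\end{proof}

\section{Well-posedness and the solution operator}\label{secsol}

We first put Proposition \ref{proplocal} in the form that it takes under \eqref{M}.

\begin{lem}\label{lemM}
Assume \eqref{M}, with $\omega=\ell$ or $\omega=1$. Let $I,s,t,u$ be as in Proposition \ref{proplocal}.

{\rm(i)} Let $K\ge\nu$ and $A_I(z)\le K\ell(z)$. If $|z|$ exceeds a bound that depends on $K$, then \eqref{H} holds with $\Lambda=|A_I(z)|+2\nu\omega(z)$. Without restriction on $|z|$ we have, with $C=C(K,N,k,m)$,
\begin{multline}\label{localM}
\Phi_t(z)\le2e^{-A_{s,t}(z)+|A_I(z)|/10+\nu\omega(z)}\,\cG\Phi_s(z)\\
+C\eabs z^{-N}\sup_I\|u(r)\|_k+C\eabs z^{2K+4\nu-m}\int_I\|h(r)\|_m\,dr .
\end{multline}

{\rm(ii)} Let $h=0$ and $s\le t$. For all $N$ and $k$ there are $K$ and $C$ such that
\[
A_I(z)\ge K\ell(z)\quad\Longrightarrow\quad\Phi_t(z)\le C\eabs z^{-N}\sup_I\|u(r)\|_k .
\]
\end{lem}

\begin{proof}
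(i) The complement in $I$ of a subinterval $J$ consists of at most two intervals, so $A_J(z)\le A_I(z)+2\nu\omega(z)\le\Lambda$. We have $\Lambda\le(K+2\nu)\ell(z)$. Hence, for large $z$, the inequality $|y-z|^2\le\Lambda/\delta$ implies $\omega(y)\le2\omega(z)$, and so $A_J(y)\ge-\Lambda$. This proves \eqref{H}, and \eqref{localM} follows from \eqref{local}. For bounded $z$ it is trivial.

(ii) By continuity there is $s'\in[s,t]$ with $A_{s',t}(z)=K\ell(z)$. We apply \eqref{localM} on $[s',t]$ and use \eqref{Gbound}. The first term is at most $C\eabs z^{\nu-k-9K/10}\sup_I\|u(r)\|_k$, so it suffices to take $K$ large.
\end{proof}

\begin{lem}\label{lemapriori}
Assume \eqref{M} with $\omega=\ell$. There is $\mu\ge0$ such that every solution of \eqref{inhom} on an interval $[s,t]$ satisfies
\begin{equation}\label{apriori}
\|u(t)\|_k\le C_k\Big(\|u(s)\|_{k+\mu}+\int_s^t\|h(r)\|_{k+\mu}\,dr\Big),\qquad k\in\ro .
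\end{equation}
\end{lem}

\begin{proof}
It suffices to treat $t-s\le\delta$ with $\mu=10\nu$, since the general case follows by iteration with a larger $\mu$. Denote the expression in parentheses by $Y$ and assume that it is finite. Let $s\le t'\le t$. We use \eqref{localM} with $K=3\nu$ and $m=k+10\nu$, and with $k-1$ in place of $k$.

If $A_{s,t'}(z)\le3\nu\ell(z)$, we apply it on $[s,t']$. The exponent in the first term is at most $3\nu\ell(z)$, so by \eqref{Gbound} this term is at most $C\eabs z^{-k}\|u(s)\|_{k+\mu}$.

Otherwise we choose $s'\in[s,t']$ with $A_{s',t'}(z)=3\nu\ell(z)$ and apply it on $[s',t']$. The exponent is now at most $-\ell(z)$, so the first term is at most $C\eabs z^{-k}\|u(s')\|_{k-1}$.

Taking the supremum over $z$ we obtain
\begin{equation}\label{boot}
\|u(t')\|_k\le C_k\Big(Y+\sup_{s\le r\le t'}\|u(r)\|_{k-1}\Big).
\end{equation}
The same holds with any smaller $k$ and the same $Y$. Since $u$ is bounded in one of the norms, induction shows that $e(t')=\sup_{[s,t']}\|u(r)\|_k$ is finite. For $R\ge1$ we have
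\[
\|u(r)\|_{k-1}\le R^{-1}\|u(r)\|_k+C_R\sup_{|z|\le R}|Vu(r)(z)|.
\]
Testing the equation against $W(z)\fy$ shows that the last supremum is at most $C_R\,(Y+\int_s^re)$. For large $R$, \eqref{boot} thus gives $e(t')\le C\,(Y+\int_s^{t'}e)$. Gronwall's lemma finishes the proof.
\end{proof}

\begin{thm}\label{thmwp}
Let $a$ satisfy \eqref{class}.

{\rm(i)} The problem \eqref{cp} is well posed if and only if \eqref{M} holds with $\omega=\ell$. In that case the homogeneous equation has a unique solution on $[s,T]$ for every $s$ and every datum $u(s)\in\cS'$. For some $\mu\ge0$ it satisfies $\|u(t)\|_k\le C_k\|u(s)\|_{k+\mu}$ for all $k\in\ro$. In particular the solution operator is continuous on $\cS$.

{\rm(ii)} The problem is $L^2$ well posed if and only if \eqref{M} holds with $\omega=1$. In that case there is an integer $j$ such that, for all $N$ and $k$,
\begin{equation}\label{lossless}
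\Phi_t(z)\le C\,\cG^j\Phi_s(z)+C\eabs z^{-N}\sup_{s\le r\le t}\|u(r)\|_k,\qquad s\le t .
\end{equation}
\end{thm}

\begin{proof}
\emph{Sufficiency in} (i). Uniqueness and the estimate follow from Lemma \ref{lemapriori}. Existence follows from the usual duality argument, cf.\ \cite[Section~23.1]{Ho85}. The symbol $\overline{a(T-t,z)}$ has the flow $\chi_{T-t}\circ\chi_T^{-1}$ and the damping $A_{T-t,T-s}\circ\chi_T^{-1}$, so it also satisfies \eqref{M}. Let $Lv=-\partial_tv+\overline a^wv$, where $v\in C^1([s,T];\cS)$ and $v(T)=0$. Given $f\in\cS'$, Lemma \ref{lemapriori} for this symbol yields
\[
|(f,v(s))|\le C\|Lv\|_{L^2([s,T];Q^m)}
\]
for some $m$. By the Hahn--Banach theorem there is $u\in L^2([s,T];Q^{-m})$ with $\int_s^T(u,Lv)\,dt=(f,v(s))$ for all such $v$. Taking $v(t)=\psi(t)g$ with $g\in\cS$, we find that $u(t)=f-\int_s^ta^wu\,dr$ for almost every $t$. After a change on a null set, $u$ is a solution with $u(s)=f$.

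\emph{Sufficiency in} (ii). When $\omega=1$ and $0\le t-s\le\delta$, the exponent in \eqref{localM} is at most $3\nu$. The two parts of Lemma \ref{lemM} therefore give \eqref{lossless} with $j=1$. The general case follows by iteration. Take $k=-\mu$ and $N>d$, and note that $\|u(r)\|_{-\mu}\lesssim\|u(s)\|_0\le\|u(s)\|$. Since $\|\Phi_r\|_{L^2}=(2\pi)^{d/2}\|u(r)\|$, Young's inequality gives $\|u(t)\|\le C\|u(s)\|$.

\emph{Necessity.} Suppose that \eqref{M} fails, with $\omega=\ell$ or $\omega=1$, and fix $L\ge1$. Let $\tau(z)\in(0,\infty]$ be the least length of an interval $J$ such that $A_J(z)\le-L\omega(z)$. Since $|A_J(z)|\lesssim|J|\eabs z^2$, we have $\tau(z)\gtrsim\eabs z^{-2}$. By splitting intervals we see that there are arbitrarily large $z$ with $\tau(z)\le\delta$. We claim that there are arbitrarily large $z$ with
\begin{equation}\label{select}
\tau(z)\le\delta,\qquad\tau(y)\ge\tau(z)/2\quad\text{for }|y-z|^2\le\eabs z .
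\end{equation}
This is a standard point selection argument. Start from a large $z^0$ with $\tau(z^0)\le\delta$. As long as \eqref{select} fails at $z^j$, choose $z^{j+1}$ with $|z^{j+1}-z^j|^2\le\eabs{z^j}$ and $\tau(z^{j+1})<\tau(z^j)/2$. Then $|\eabs{z^j}^{1/2}-\eabs{z^0}^{1/2}|\le j$, whence $2^j\lesssim(\eabs{z^0}^{1/2}+j)^4$. The process therefore stops after $O(\ell(z^0))$ steps, at a point that tends to infinity with $z^0$. This proves the claim.

Let $z$ be large and satisfy \eqref{select}. Let $I=[s,t]$ have length $\tau(z)$ and satisfy $A_I(z)=-L\omega(z)$. Every $J\subseteq I$ is the union of two intervals of length at most $\tau(z)/2$. Hence $A_J(y)\ge-2L\omega(y)\ge-4L\omega(z)$ for $|y-z|^2\le\eabs z$. Moreover $A_J(z)\le A_I(z)+2L\omega(z)=L\omega(z)$. Thus \eqref{H} holds with $\Lambda=4L\omega(z)$.

Assume now that the problem is well posed in the corresponding sense, and let $u$ be the solution with $u(s)=W(z_s)\fy$ given by Definition \ref{defwp}. Then $\Phi_s(z)=1$, and $\|u(r)\|_{-k}\le C\eabs z^k$ for $r\in I$. In the $L^2$ case this holds with $k=0$. We apply \eqref{local} with $s$ and $t$ interchanged. In view of \eqref{Gbound} this gives
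\[
1\le Ce^{-3L\omega(z)/5}\eabs z^{2k}+C_L\eabs z^{-1},
\]
with $C$ independent of $L$. In both cases we reach a contradiction by first taking $L$ large and then letting $|z|\to\infty$.
\end{proof}

\section{Propagation of Gabor singularities}\label{secprop}

In this section \eqref{cp} is well posed, so \eqref{M} holds with $\omega=\ell$.

\begin{defn}
For $\Omega\subseteq T^*\rr d$ and $L\ge0$ let
\[
\Omega^L=\{y:\ |y-z|^2\le L\ell(z)\ \text{for some }z\in\Omega\}.
\]
A function $f$ is \emph{negligible near} $\Omega$ if $\sup_{y\in\Omega^L}\eabs y^N|f(y)|<\infty$ for all $L$ and $N$. For polynomially bounded measurable functions we write $f_1\sim f_2$ if $f_1$ and $f_2$ are negligible near the same sets.
\end{defn}

If $|y-z|^2\le L\ell(z)$, then $\eabs y\asymp\eabs z$ and $\ell(y)\asymp\ell(z)$, with constants that depend on $L$. It follows that $(\Omega^L)^{L'}\subseteq\Omega^{L''}$ for some $L''$. By \eqref{bilip}, $f\circ\chi_t$ is negligible near $\Omega$ if and only if $f$ is negligible near $\chi_t\Omega$. Also, $z_0\notin\Sigma(f)$ if and only if $f$ is negligible near some open cone containing $z_0$.

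If a polynomially bounded measurable $f$ is negligible near $\Omega$, then so is $\cG f$. To see this at a point $z\in\Omega^L$, split the integral at $|y-z|^2=L'\ell(z)$. The inner part is rapidly decreasing, and the outer part is $O(\eabs z^{-N})$ if $L'$ is large enough.

\begin{lem}\label{lemstep}
Let $I=[s,t]$ with $0\le t-s\le\delta$, and set $X_K=\{z:\ A_I(z)\le K\ell(z)\}$.

{\rm(i)} Let $f$ be polynomially bounded and measurable. Then $e^{-A_I}f$ is negligible near $\Omega$ if and only if $f$ is negligible near $\Omega\cap X_K$ for every $K$. In particular $f_1\sim f_2$ implies $e^{-A_I}f_1\sim e^{-A_I}f_2$.

{\rm(ii)} For every solution of the homogeneous equation on $I$ we have $\Phi_t\sim e^{-A_I}\Phi_s$.
\end{lem}

\begin{proof}
By Lemma \ref{lemM}\,(i) and \eqref{doubling}, for all $K$ and $L$ there is $K'$ such that
\begin{equation}\label{incl}
(X_K)^L\subseteq X_{K'},\qquad\Omega^L\cap X_K\subseteq(\Omega\cap X_{K'})^L .
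\end{equation}
The second inclusion follows from the first, with a larger $L$, on interchanging $y$ and $z$.

Consider a function $G$ with the following property: for every $N$ there is $K$ such that $G=O(\eabs z^{-N})$ outside $X_K$. By the second inclusion in \eqref{incl}, such a function is negligible near $\Omega$ if and only if it is negligible near $\Omega\cap X_K$ for every $K$.

The function $G=e^{-A_I}f$ has this property. By \eqref{M} and the first inclusion in \eqref{incl}, both $e^{A_I}$ and $e^{-A_I}$ are polynomially bounded on $(X_K)^L$. This proves (i).

By Lemma \ref{lemM}\,(ii), $G=\Phi_t$ also has the property. On $(X_K)^L\subseteq X_{K'}$ we may use \eqref{localM} in both directions of time. With an exponent $m_0$ that is independent of $N$, we obtain there
\[
\Phi_t\lesssim\eabs z^{m_0}\cG\Phi_s+\eabs z^{-N},\qquad\Phi_s\lesssim\eabs z^{m_0}\cG\Phi_t+\eabs z^{-N}
\]
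for every $N$. Hence $\Phi_t$ is negligible near $\Omega\cap X_K$ if and only if $\Phi_s$ is. Together with (i) this proves (ii).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thmmain}
Let $a$ satisfy \eqref{class} and suppose that \eqref{cp} is well posed. Let $u$ be the solution with datum $u_0\in\cS'(\rr d)$, and let $0\le t\le T$. For every set $\Omega\subseteq T^*\rr d$,
\[
Vu(t)\ \text{is negligible near }\chi_t\Omega\quad\Longleftrightarrow\quad e^{-A_t}Vu_0\ \text{is negligible near }\Omega .
\]
In particular
\begin{equation}\label{main}
WF(u(t))=\Sigma\big((e^{-A_t}Vu_0)\circ\chi_t^{-1}\big).
\end{equation}
\end{thm}

\begin{proof}
Choose $0=t_0\le t_1\le\dots\le t_n=t$ with steps at most $\delta$. The relation $\Phi_{t_j}\sim e^{-A_{t_j}}\Phi_0$ is trivial for $j=0$. If it holds for $j$, then parts (ii) and (i) of Lemma \ref{lemstep} give
\[
\Phi_{t_{j+1}}\sim e^{-A_{t_j,t_{j+1}}}\Phi_{t_j}\sim e^{-A_{t_j,t_{j+1}}}e^{-A_{t_j}}\Phi_0=e^{-A_{t_{j+1}}}\Phi_0 .
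\]
Thus $\Phi_t\sim e^{-A_t}|Vu_0|$, which is the first assertion. Taking $\Omega=\chi_t^{-1}\Gamma$ for open cones $\Gamma$ gives \eqref{main}.
\end{proof}

\begin{cor}\label{corsmooth}
We have $WF(u(t))\subseteq\Sigma(e^{-A_t}\circ\chi_t^{-1})$ for all $u_0\in\cS'$, and there is a datum for which equality holds for every $t$. The solution operator at time $t$ maps $\cS'$ into $\cS$ if and only if $A_t(z)/\log|z|\to\infty$ as $|z|\to\infty$.
\end{cor}

\begin{proof}
The inclusion follows from \eqref{main}, since $Vu_0$ is polynomially bounded. Let $u_0=\sum_{w\in R\mathbb Z^{2d}}W(w)\fy$, with $R$ so large that $|Vu_0|\ge1/2$ on $R\mathbb Z^{2d}$. Then $Vu_0$ is negligible exactly near the bounded sets, so $Vu_0\sim1$. Repeated use of Lemma \ref{lemstep}\,(i) gives $e^{-A_t}Vu_0\sim e^{-A_t}$, and hence equality. The last assertion follows because $WF(u)$ is empty exactly when $u\in\cS$.
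\end{proof}

When the flow is asymptotically homogeneous, \eqref{main} can be written in terms of cones alone. The role of the singular space is then played by
\[
S_t=\Sigma(e^{-A_t}).
\]

\begin{cor}\label{corhom}
Suppose that $\beta'=\beta_0'+o(|z|)$ uniformly in $t$. Here $\beta_0(t,z)$ is real and positively homogeneous of degree two in $z$, and $\beta_0'$ is continuous and uniformly Lipschitz in $z$. Let $\chi_t^0$ be the Hamilton flow of $\beta_0$. Then
\begin{equation}\label{hom}
WF(u(t))=\chi_t^0\,\Sigma(e^{-A_t}Vu_0)\subseteq\chi_t^0\big(WF(u_0)\cap S_t\big).
\end{equation}
If \eqref{cp} is $L^2$ well posed, then also $WF_k(u(t))\subseteq\chi_t^0\big(WF_k(u_0)\cap S_t\big)$ for all $k\in\ro$.
\end{cor}

\begin{proof}
The map $\chi_t^0$ is bi-Lipschitz and homogeneous of degree one, and $\chi_tz=\chi_t^0z+o(|z|)$ by Gronwall's lemma. Hence $\Sigma(f\circ\chi_t^{-1})=\chi_t^0\Sigma(f)$ for every $f$. This gives the identity in \eqref{hom}. The inclusion holds because both $e^{-A_t}$ and $Vu_0$ are polynomially bounded. If a polynomially bounded function is $O(\eabs z^{-k})$ in an open cone, then so is its convolution with a Gaussian in every closed subcone. Thus \eqref{lossless} gives $WF_k(u(t))\subseteq\chi_t^0WF_k(u_0)$. It remains to note that $WF_k(u(t))\subseteq WF(u(t))\subseteq\chi_t^0S_t$.
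\end{proof}

\begin{cor}\label{coran}
Let $a$ be independent of $t$. Suppose that for $|z|\ge1$ it agrees with a symbol $a_0$ that is real analytic on $T^*\rr d\setminus0$ and positively homogeneous of degree two, with $\re a_0\ge0$. Let $\chi_t^0$ be the Hamilton flow of $\im a_0$. Then for every $u_0\in\cS'$ there is a closed cone $\Gamma\subseteq WF(u_0)$ such that $WF(u(t))=\chi_t^0\Gamma$ for all $t>0$.
\end{cor}

\begin{proof}
Fix $0<t<T$. The function $\psi(r,\theta)=\re a_0(\chi_r^0\theta)$ is non-negative and analytic on $\ro\times\mathbb S^{2d-1}$, and $A_t(z)=|z|^2\int_0^t\psi(r,z/|z|)\,dr$ for large $z$. We claim that $\int_0^T\psi\,dr\le C\int_0^t\psi\,dr$ uniformly in $\theta$.

If not, the semianalytic set of all $(\theta,\ep)$ with $\int_0^t\psi\,dr<\ep\int_0^T\psi\,dr$ has a limit point with $\ep=0$. The curve selection lemma \cite{Lo} gives an analytic curve $(\theta(y),\ep(y))$ that lies in this set for small $y>0$ and has $\ep(0)=0$. For some $j$ we have $\psi(r,\theta(y))=y^j(\psi_j(r)+O(y))$ uniformly on $[0,T]$, where $\psi_j\ge0$ is analytic and not identically zero. Letting $y\to0$ gives $\int_0^t\psi_j\,dr=0$, a contradiction. This proves the claim.

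Thus $A_t\le A_T\le CA_t$ for large $z$, with $C\ge1$. For $f=|Vu_0|$ it follows that
\[
e^{-A_T}f\le e^{-A_t}f\le(e^{-A_T}f)^{1/C}f^{1-1/C}.
\]
So $\Gamma=\Sigma(e^{-A_t}Vu_0)$ does not depend on $t>0$, and \eqref{hom} applies.
\end{proof}

\section{Some particular equations}\label{seceq}

\subsection{Quadratic Hamiltonians and their perturbations}\label{secquad}

Let $a=q+p$, where $q$ is a quadratic form with $\re q\ge0$ and $p(t,\cdot)$ is bounded in $G^m$ with $m<2$. Assume \eqref{introM}. This is automatic if $\re p\ge-C\ell$. Then $\chi_t^0=e^{2t\im F}$ and
\[
A_t(z)=\int_0^t\re q(e^{2r\im F}z)\,dr+o(|z|^2).
\]
The integral is the averaged quadratic form of \cite{HPS}. For $t>0$ it vanishes exactly when $\re F\,e^{2r\im F}z=0$ for $0\le r\le t$, that is, when $z\in S$. Hence $S_t\subseteq S\setminus0$, with equality if $p=0$. So \eqref{hom} contains \eqref{old} and extends it to all these perturbations.

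\subsection{The heat equation with a slow drift}

Let $d=1$ and $a=\xi^2+i\eabs z\ell(z)^\gamma$ with $\gamma\ge0$. The singular space of the quadratic part is $\ro\times\{0\}$. The flow rotates the circle $|z|=R$ with an angular speed $\lambda\asymp R^{-1}(\log R)^\gamma$ for large $R$. For fixed $t>0$,
\[
\min_{|z|=R}A_t(z)=\frac{R^2}2\Big(t-\frac{|\sin\lambda t|}\lambda\Big)\asymp(\log R)^{2\gamma}.
\]
By Corollary \ref{corsmooth}, the solution operator maps $\cS'$ into $\cS$ if and only if $\gamma>1/2$.

\subsection{A real part that is unbounded below}

Let $d=1$ and $a=x^2+i\xi^2-p$, where $p=\eabs z^{2/3}\ell(z)^\gamma$ and $\gamma\in\ro$. Then $\chi_r(x,\xi)=(x+2r\xi,\xi)$, and for large $z$
\[
A_J(z)\ge c|J|^3|z|^2-C|J|\,p(z)\ge-C'\ell(z)^{3\gamma/2}.
\]
For $z=(0,\xi)$ and $J=[0,\ep p(z)^{1/2}/|z|]$ with small $\ep>0$ we have $A_J(z)\le-c'\ell(z)^{3\gamma/2}$. By Theorem \ref{thmwp} the problem is well posed if and only if $\gamma\le2/3$, and $L^2$ well posed if and only if $\gamma\le0$. When it is well posed, $u(t)\in\cS$ for all $u_0\in\cS'$ and $t>0$.

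\subsection{Smoothing after a waiting time}

Let $d=1$ and $a=i|z|^2+\alpha$. Here $\alpha\ge0$ is smooth. For $|z|\ge1$ it is homogeneous of degree two and vanishes exactly on a closed sector of opening $\theta_0\in(0,2\pi)$. The flow is a rotation with angular speed $2$. By Corollary \ref{corsmooth}, the solution operator maps $\cS'$ into $\cS$ if and only if $t>\theta_0/2$. Analyticity therefore cannot be omitted from Corollary \ref{coran}.

\section{Counterexamples}\label{seccounter}

We finally show that two features of \eqref{class}, the boundedness of the second derivatives and the condition $\rho_j\to\infty$, cannot be dropped from Theorem \ref{thmmain}.

\begin{example}
Let $d=2$, $a=x_1^2x_2^2\in G^4$ and $u_0=\delta_1\otimes1$. Then $u(t)=\delta_1\otimes e^{-tx_2^2}$, so $WF(u(t))=\{(0,0,\xi_1,0):\xi_1\ne0\}$ for $t>0$. On the line $\{(0,x_2,0,0)\}$, however, $A_t=0$ and $|Vu_0|$ is a positive constant. Since $\chi_t=\mathrm{id}$, the identity \eqref{main} fails.
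\end{example}

\begin{prop}
Let $d=1$ and $N\ge0$. There is a symbol $p$ with $|\partial^\gamma p(z)|\le C_\gamma\eabs z^{-N}$ for all $\gamma$, and a solution of \eqref{cp} with $a=\xi^2+p$, such that $e^{-A_t}Vu_0$ is rapidly decreasing and $u(t)\notin\cS$ for every $t>0$.
\end{prop}

\begin{proof}
Choose $g\in\cS$ with $\|g\|=1$ and with $\widehat g$ supported in $[-1,1]$. For $n\ge1$ put
\[
f_n=W(e^n,0)g,\qquad g_n=W(e^n,3n)g,\qquad\ep_n=e^{-(N+1)n},
\]
and define $p$ by $p^wv=\sum_n\ep_n(v,g_n)f_n$. Up to a constant of modulus one, the Weyl symbol of $v\mapsto(v,g_n)f_n$ is $e^{-3inx}\Psi(x-e^n,\xi-3n/2)$, with a fixed $\Psi\in\cS(\rr2)$. By Peetre's inequality,
\[
|\partial^\gamma p(z)|\lesssim\eabs z^{-N}\sum_n\ep_nn^{|\gamma|}e^{Nn}\lesssim\eabs z^{-N}.
\]
In particular $\chi_tz-z$ is bounded, and $A_t(z)\ge t\xi^2/2-C$.

Let $u_0=\sum_ng_n$. Since $\widehat g$ has compact support, $|Vg(x,\xi)|\le C_j\eabs x^{-j}e^{-\xi^2/4}$ for all $j$. Hence, with $c=c(t)>0$,
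\[
e^{-A_t(z)}|Vu_0(z)|\le C_j\eabs x^{-j}e^{-c\xi^2}\sum_ne^{jn-cn^2},
\]
which is rapidly decreasing.

The supports of the $\widehat g_n$ are disjoint from each other and from $[-1,1]$. A solution is therefore given by
\[
u(t)=e^{t\Delta}u_0-\sum_m\ep_m\int_0^tc_m(r)\,e^{(t-r)\Delta}f_m\,dr,\qquad c_m(r)=(e^{r\Delta}g_m,g_m),
\]
where $e^{-r(3m+1)^2}\le c_m(r)\le1$. Pair this with $f_n$. The first term contributes zero. Since $(e^{(t-r)\Delta}f_n,f_n)\ge e^{-t}$, the term $m=n$ has modulus at least $c'\ep_nn^{-2}$, with $c'=c'(t)>0$. The terms $m\ne n$ contribute $O(e^{-jn})$ for every $j$, because $|e^m-e^n|\ge e^n/2$. Thus $|(u(t),f_n)|\gtrsim n^{-2}e^{-(N+1)n}$ for large $n$. A Schwartz function $v$ satisfies $(v,f_n)=O(e^{-jn})$ for all $j$, so $u(t)\notin\cS$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.~Arnaiz, \emph{Construction of quasimodes for non-selfadjoint operators via propagation of Hagedorn wave-packets}, arXiv:2010.14967.

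\bibitem{CRW} M.~Cappiello, L.~Rodino and P.~Wahlberg, \emph{Propagation of anisotropic Gabor singularities for Schr\"odinger type equations}, arXiv:2307.08010.

\bibitem{CW} E.~Carypis and P.~Wahlberg, \emph{Propagation of exponential phase space singularities for Schr\"odinger equations with quadratic Hamiltonians}, J. Fourier Anal. Appl. \textbf{23} (2017), 530--571.

\bibitem{CR} M.~Combescure and D.~Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997), 377--404.

\bibitem{CNR1} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Propagation of the Gabor wave front set for Schr\"odinger equations with non-smooth potentials}, arXiv:1309.0965.

\bibitem{CNR2} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Gabor analysis for Schr\"odinger equations and propagation of singularities}, arXiv:1509.00837.

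\bibitem{GRT} G.~Giacchi, L.~Rodino and D.~Tramontana, \emph{The metaplectic semigroup and its applications to time-frequency analysis and evolution operators}, arXiv:2601.22252.

\bibitem{Gl} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{GS} E.-M.~Graefe and R.~Schubert, \emph{Wave packet evolution in non-Hermitian quantum systems}, arXiv:1010.4557.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Ha} G.~A.~Hagedorn, \emph{Semiclassical quantum mechanics III}, Ann. Physics \textbf{135} (1981), 58--70.

\bibitem{HPS} M.~Hitrik and K.~Pravda-Starov, \emph{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. \textbf{344} (2009), 801--846.

\bibitem{Ho85} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

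\bibitem{Ho91} L.~H\"ormander, \emph{Quadratic hyperbolic operators}, in: Microlocal Analysis and Applications, Lecture Notes in Math. 1495, Springer, 1991, 118--160.

\bibitem{Ic} W.~Ichinose, \emph{Some remarks on the Cauchy problem for Schr\"odinger type equations}, Osaka J. Math. \textbf{21} (1984), 565--581.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{LST} C.~Lasser, R.~Schubert and S.~Troppmann, \emph{Non-Hermitian propagation of Hagedorn wavepackets}, arXiv:1507.02858.

\bibitem{Lo} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{MMT} J.~Marzuola, J.~Metcalfe and D.~Tataru, \emph{Wave packet parametrices for evolutions governed by PDO's with rough symbols}, Proc. Amer. Math. Soc. \textbf{136} (2008), 597--604.

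\bibitem{Mi} S.~Mizohata, \emph{On some Schr\"odinger type equations}, Proc. Japan Acad. Ser. A \textbf{57} (1981), 81--84.

\bibitem{Ni} L.~Nirenberg, \emph{An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. \textbf{6} (1972), 561--576.

\bibitem{PS} K.~Pravda-Starov, \emph{Generalized Mehler formula for time-dependent non-selfadjoint quadratic operators and propagation of singularities}, Math. Ann. \textbf{372} (2018), 1335--1382.

\bibitem{PRW} K.~Pravda-Starov, L.~Rodino and P.~Wahlberg, \emph{Propagation of Gabor singularities for Schr\"odinger equations with quadratic Hamiltonians}, Math. Nachr. \textbf{291} (2018), 128--159.

\bibitem{RW1} L.~Rodino and P.~Wahlberg, \emph{The Gabor wave front set}, Monatsh. Math. \textbf{173} (2014), 625--655.

\bibitem{RW2} L.~Rodino and P.~Wahlberg, \emph{The filter of singularities in global anisotropic microlocal analysis}, arXiv:2604.19619.

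\bibitem{Tr} S.~I.~Trapasso, \emph{Wave packet analysis of semigroups generated by quadratic differential operators}, arXiv:2408.11130.

\bibitem{Wa} P.~Wahlberg, \emph{Propagation of polynomial phase space singularities for Schr\"odinger equations with quadratic Hamiltonians}, Math. Scand. \textbf{122} (2018), 107--140.

\bibitem{Wh} F.~White, \emph{Propagation of global analytic singularities for Schr\"odinger equations with quadratic Hamiltonians}, arXiv:2102.01474.

\end{thebibliography}

\end{document}
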